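\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Nn}{\mathbb{N}_0}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Th}{\Theta}
\newcommand{\We}{\mathcal{W}}
\newcommand{\Co}{\mathcal{V}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\kB}[2]{\langle\langle #1\mid #2\rangle\rangle}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\Ende}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\begin{document}
\title{The Nullstellensatz and the closures of finitely generated ideals of strongly regular functions on a Kac-Moody group}
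\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $G$ be the minimal Kac-Moody group of a symmetrizable generalized Cartan matrix $A$ over an algebraically closed field $\F$ of characteristic 0, and let $\F[G]$ be its algebra of strongly regular functions. We answer two questions on the ideals of $\F[G]$, which go back to Kac and Peterson.\\
We prove Chevalley's theorem for strongly regular maps $G\to\F^r$, and the Nullstellensatz for finitely generated ideals. In particular every proper finitely generated ideal has a zero in $G$ itself.\\
For every $A$ which is not of finite type we construct a finitely generated ideal which is not closed.\\
It follows that each of the following properties characterizes the finite type: sums of two closed ideals are closed; $\F[G]$ is coherent; the weakly regular functions are flat over $\F[G]$.
\end{abstract}

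\section*{Introduction}
In \cite{KP1} V. Kac and D. Peterson attached a group $G$ to a generalized Cartan matrix $A$. For symmetrizable $A$ they equipped it in \cite{KP2} with the algebra $\F[G]$ spanned by the matrix coefficients of the integrable irreducible highest weight modules. If $A$ is of finite type, this is the usual coordinate ring of a simply connected semisimple group. Otherwise $\F[G]$ is still factorial, but it is not noetherian, and two basic tools of algebraic geometry are lost:\\
1) The Nullstellensatz fails. There are ideals of codimension one without a zero in $G$.\\
2) The filtration of $G$ by finite dimensional varieties defines a non-discrete topology on $\F[G]$. Membership in an ideal can be tested on these varieties only if the ideal is closed.\medskip

\noindent
Both defects also occur for the polynomial functions on a vector space of countable dimension. There they disappear for finitely generated ideals, because finitely many polynomials involve only finitely many variables. For $G$ no such reduction is available. The following questions go back to the open problems at the end of \cite{KP2}. (We give them from memory and in our own words.)
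\begin{itemize}
\item[(I)] Does every proper finitely generated ideal of $\F[G]$ vanish at some point of $G$?
\item[(II)] Is the sum of two closed ideals of strongly regular functions closed? In particular, is every finitely generated ideal closed?
\end{itemize}
Question (II) can be asked for $G$, and also for the cone over a flag variety of $G$.\medskip

\noindent
We show that the answer to (I) is yes. More is true: For $\varphi_1,\ldots,\varphi_r\in\F[G]$, every value in $\F^r$ which $(\varphi_1,\ldots,\varphi_r)$ takes on $\Spec\F[G]$ is already taken on one fixed finite product of root groups. For a finitely generated ideal $\ia$ with closure $\overline{\ia}$ we deduce
\[
 \ia\;\subseteq\;\overline{\ia}\;\subseteq\;\sqrt{\ia}\;=\;\{\,\psi\in\F[G]\mid \psi\mbox{ vanishes at all zeros of $\ia$ in $G$}\,\}\;.
\]
We show that the answer to (II) is no for every $A$ which is not of finite type. For indecomposable $A$ it is also no for the cones over the full flag variety. The counterexample is explicit. We start with a finite dimensional module of $\n^-$, on which the Chevalley generators act nilpotently although there is no invariant vector. It yields a matrix of functions on $G$ whose maximal minors are strongly regular, while no nontrivial linear combination of its columns is strongly regular. Expanding these minors along the last column gives a linear equation over $\F[G]$, which can be solved on every finite dimensional piece of $G$, but not in $\F[G]$.\\
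Together the two answers imply that $\F[G]$ is coherent only in the finite type.\medskip

\noindent
The closest earlier work is the following.\\
C. Mokler solved another problem of \cite{KP2} by determining the points of $\F[G]$, \cite{M1}, \cite{M2}. They are built from the formal Kac-Moody group and from idempotents belonging to the faces of the Tits cone. This description is the main input for (I). We add that finitely many functions cannot distinguish any of these points from a suitable element of $G$. The points do not decide (II), which is a question on non-reduced structure.\\
M. Kashiwara constructed in \cite{Kas} his flag scheme from an open part of $\Spec\F[G]$, which is covered by big cells. Our test for membership in Section \ref{Closure} takes place on these cells.\\
In the affine case the counterexample is modelled on the vector bundles obtained by evaluating loops at a point, whose cohomology was computed by C. Teleman, \cite{Te}. His results are not used in the proofs. To reach the indefinite types we use the surjections between the algebras $\n^-$ of comparable generalized Cartan matrices, as T. Marquis did in \cite{Ma}.

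\tableofcontents

\section{Preliminaries}
We fix our notation and state the results which we take from the literature. General references are \cite{K} for Kac-Moody algebras, and \cite{KP1}, \cite{KP2} for the group and its functions. Throughout, $\F$ is an algebraically closed field of characteristic 0.\medskip

\noindent{\bf The Kac-Moody algebra:}
Let $A=(a_{ij})_{i,j\in I}$, $I=\{1,\ldots,n\}$, be a symmetrizable generalized Cartan matrix. Let $\g=\n^-\oplus\h\oplus\n^+$ be its Kac-Moody algebra, with Chevalley generators $e_i$, $f_i$, simple coroots $h_i$, and simple roots $\al_i$, where $\al_j(h_i)=a_{ij}$. Let $\We$ be the Weyl group, with simple reflections $\sigma_i$. The algebra $\n^-$ is presented by the generators $f_i$ and the Serre relations $(\mathrm{ad}\,f_i)^{1-a_{ij}}f_j=0$, $i\neq j$, see \cite{K}, Theorem 9.11.\\
Fix fundamental weights $\La_i$, and set $P^+:=\sum_i\Nn\La_i$. For $\La\in P^+$ let $L(\La)$ be the irreducible module with highest weight vector $v_\La$, and let $L^*(\La)$ be its restricted dual. By \cite{K}, Corollary 10.4, the map $y\mapsto yv_\La$ induces an isomorphism
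\begin{equation}\label{pres}
 U(\n^-)\,\Big/\sum_{i\in I}U(\n^-)f_i^{\La(h_i)+1}\;\cong\;L(\La)\;.
\end{equation}
If $A$ is indecomposable and not of finite type, then \cite{K}, Theorem 4.3, applied to the transpose of $A$, gives positive integers $u_i$ such that
\begin{equation}\label{kappa}
 \kappa:=\sum_{i\in I}u_ih_i\quad\mbox{satisfies}\quad\al_j(\kappa)\leq 0\quad\mbox{for all }j\in I\;.
\end{equation}

\noindent{\bf The group and its word maps:}
Let $G$ be the minimal Kac-Moody group of the derived algebra $\g'$, with torus $T$ and unipotent subgroups $U^\pm$. A {\it word map} is a map
\[
 \omega:\F^l\to G\;,\quad \omega(t):=\exp(t_1y_1)\cdots\exp(t_ly_l)\;,\quad y_1,\ldots,y_l\in\{e_i,f_i\mid i\in I\}\;.
\]
The images of the word maps cover $G$. Set $n_i(z):=\exp(ze_i)\exp(-z^{-1}f_i)\exp(ze_i)$. The torus $T$ is parametrized by $(z_1,\ldots,z_n)\mapsto\prod_in_i(z_i)n_i(1)^{-1}$, $z_i\in\F^\times$.\\
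The group $U^+$ is contained in the formal group $U_f:=\exp(\prod_{\al>0}\g_\al)$. Factoring out the roots of height greater than $m$ gives a unipotent algebraic group $U^+_m$. The groups $U^-_m$ are defined in the same way. The action of $U_f$ on a given vector of $L(\La)$ factors through $U_m^+$ for large $m$.\medskip

\noindent{\bf Strongly and weakly regular functions:}
The algebra $\F[G]$ of {\it strongly regular functions} is spanned by the functions $g\mapsto\xi(gv)$, where $v\in L(\La)$, $\xi\in L^*(\La)$, $\La\in P^+$. It is contained in the algebra $\F[G]_w$ of {\it weakly regular functions}, whose compositions with all word maps are polynomials. By \cite{KP2} the algebra $\F[G]$ is a unique factorization domain, and the Peter-Weyl theorem holds:
\begin{equation}\label{PW}
 \F[G]\;\cong\;\bigoplus_{\La\in P^+}L^*(\La)\otimes L(\La)\;.
\end{equation}
We let $\g'$ act on $\F[G]$ by differentiating the right translations. This is an action by derivations, and in (\ref{PW}) it is the action on the second factors.\\
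For $\La=\La_1+\cdots+\La_n$ let $\theta(g)$ be the coefficient of $v_\La$ in $gv_\La$. The set where $\theta\neq 0$ is $U^-TU^+$, and multiplication induces an isomorphism
\begin{equation}\label{cell}
 \F[G]_\theta\;\cong\;\bigcup_{m}\,\F[U_m^-\times T\times U_m^+]\;,
\end{equation}
with the ordinary coordinate rings on the right. See \cite{M2}, Theorem 5.2, and \cite{KP2}, Lemma 4.3.\\
For an extension field $\K$ of $\F$ we have the group $G(\K)$, whose algebra of strongly regular functions is $\F[G]\otimes\K$. Word maps and the polynomials $\varphi\circ\omega$, $\varphi\in\F[G]$, are compatible with this extension.\medskip

\noindent{\bf The topology:}
Embed $G$ in $\bigoplus_i(L(\La_i)\oplus L^*(\La_i))$ as the orbit of the sum of the highest and lowest weight vectors. An exhaustion of this space by finite dimensional subspaces gives the filtration $Y_1\subseteq Y_2\subseteq\cdots$ of $G$ as an ind-variety. We use only two of its properties:
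\begin{itemize}
\item[(Y1)] The image of every word map is contained in some $Y_m$.
\item[(Y2)] For all $m$ and $\La\in P^+$ the span of $Y_mv_\La$ is finite dimensional.
\end{itemize}
The vanishing ideals of the sets $Y_m$ form a basis of neighborhoods of zero in $\F[G]$. Thus $\psi$ lies in the closure $\overline{\ia}$ of an ideal $\ia$ if and only if on every $Y_m$ it agrees with some element of $\ia$.\medskip

\noindent{\bf The points of $\F[G]$:}
Let $\K$ be a field of characteristic 0. In \cite{M2} the group $\tilde G(\K)=G(\K)\rtimes T_{rest}$ of the full algebra $\g$ is used. Its algebra of strongly regular functions is the tensor product of the algebra of $G(\K)$ and the coordinate ring of the torus $T_{rest}$. It is spanned by the functions $\varphi_{vw}(g):=\kB{v}{gw}$. Here $v$, $w$ belong to an irreducible module with dominant integral highest weight, and $\kB{\;}{\;}$ is its contravariant form. Different weight spaces are orthogonal, and every $g\in\tilde G(\K)$ has an adjoint $g^*\in\tilde G(\K)$.\\
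The weights of these modules lie in the Tits cone $X$. A set $\Th\subseteq I$ is {\it special} if none of its connected components is of finite type. For special $\Th$ the set
\[
 R(\Th):=\{\,\la\in X\mid\la(h_i)=0\mbox{ for all }i\in\Th\,\}
\]
is a face of $X$, and every face is $\We$-conjugate to one of these. Let $e(\Th)$ be the projection onto the sum of the weight spaces with weights in $R(\Th)$. Mokler's Birkhoff decomposition, \cite{M2}, Theorem 5.6, contains the following statement.

\begin{Theorem}[Mokler]\label{Mokler}
Let $\chi$ be a $\K$-valued point of the algebra of strongly regular functions of $\tilde G(\K)$. There exist a special set $\Th$, and elements $u,u'\in U_f(\K)$, $g_1,g_2\in\tilde G(\K)$, such that for all $v$, $w$
\[
 \chi(\varphi_{vw})\;=\;\kB{uv}{g_1\,e(\Th)\,g_2\,u'w}\;.
\]
\end{Theorem}

\section{The values of finitely many functions and the Nullstellensatz}\label{Null}
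The points in Theorem \ref{Mokler} differ from group elements in two ways: they involve formal unipotent elements, and they involve an idempotent. The next two propositions remove these differences, as long as only finitely many functions are considered.

\begin{Prop}\label{section}
For every $m$ there exist a word map $\omega:\F^l\to U^+$ and a morphism $\tau:U_m^+\to\F^l$, such that $\omega\circ\tau$ is a section of $U^+\to U_m^+$. This remains so over every extension field, and the same holds for $U^-$.
\end{Prop}
\Proof
Choose a basis $y_1,\ldots,y_d$ of the Lie algebra of $U_m^+$ consisting of iterated brackets of the $e_i$. For $y_j=[e_{i_1},[e_{i_2},\ldots]]$ let $c_j(t)$ be the corresponding iterated group commutator of $\exp(te_{i_1}),\exp(e_{i_2}),\ldots$ Its logarithm is $ty_j$ plus terms of greater height, which are polynomial in $t$.\\
By the Campbell-Hausdorff formula, the $y_j$-coordinate of $\log(c_1(t_1)\cdots c_d(t_d))$ is $t_j$ plus a polynomial in those $t_a$ for which $y_a$ has smaller height than $y_j$. Hence $t\mapsto c_1(t_1)\cdots c_d(t_d)$ induces an isomorphism of varieties $\F^d\to U_m^+$. Its inverse gives the section.
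\Ende

\begin{Prop}\label{idem}
Let $\Th$ be special, and let $\Omega\subseteq X$ be a finite set of integral weights. There exists $g_0\in G$ such that
\[
 \kB{v}{e(\Th)w}\;=\;\kB{v}{g_0w}\;,
\]
whenever all weights occurring in $v$ and $w$ belong to $\Omega$.
\end{Prop}
\Proof
Let $\We_\Th$ be generated by the $\sigma_i$, $i\in\Th$.\\
a) We show that an integral weight $\la\in X\setminus R(\Th)$ has an infinite $\We_\Th$-orbit. There is a connected component $J$ of $\Th$ such that $\la$ is not fixed by $\We_J$. Choose $\kappa$ as in (\ref{kappa}) for the submatrix of $J$. Suppose that $\We_J\la$ is finite, and let $\mu$ be a maximal element. Then $\mu(h_i)\geq 0$ for all $i\in J$, and not all of these numbers vanish. Hence $\mu(\kappa)>0$.\\
Every $\nu\in\We_J\la$ is obtained from $\mu$ by subtracting a sum of roots $\al_j$, $j\in J$. Therefore $\nu(\kappa)\geq\mu(\kappa)>0$. Thus $\nu(h_i)>0$ for some $i\in J$, and $\sigma_i\nu<\nu$. The orbit has no minimal element, which is a contradiction.\medskip

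\noindent
b) We show that $n_i(1)$, $i\in\Th$, fixes every vector $w$ of weight $\la\in R(\Th)$. If $e_iw\neq 0$, then $\la+\al_i$ and $\sigma_i(\la+\al_i)=\la-\al_i$ are weights, and lie in $X$. Since $R(\Th)$ is a face, we get $\la+\al_i\in R(\Th)$, contrary to $(\la+\al_i)(h_i)=2$. So $e_iw=0$, and $\la(h_i)=0$ gives $f_iw=0$.\medskip

\noindent
c) Let $\la\in\Omega\setminus R(\Th)$ and $\mu\in\Omega$. By a), the set of $\sigma\in\We_\Th$ with $\sigma\la=\mu$ is empty or a coset of a subgroup of infinite index. By the lemma of B. H. Neumann, \cite{N}, finitely many such cosets do not cover a group. Hence some $\sigma\in\We_\Th$ moves $\Omega\setminus R(\Th)$ outside of $\Omega$.\\
Let $g_0$ be a product of elements $n_i(1)$, $i\in\Th$, which represents $\sigma$. By b) it fixes $e(\Th)w$. It maps $w-e(\Th)w$ to a vector orthogonal to $v$.
\Ende

\begin{Theorem}\label{approx}
Let $\K$ be an extension field of $\F$, let $\chi:\F[G]\to\K$ be a homomorphism of $\F$-algebras, and let $\varphi_1,\ldots,\varphi_r\in\F[G]$. There exists $g\in G(\K)$ with $\varphi_j(g)=\chi(\varphi_j)$ for $j=1,\ldots,r$.
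\end{Theorem}
\Proof
Extend $\chi$ linearly over $\K$, and tensor it with the evaluation at $1\in T_{rest}$. This gives a point $\tilde\chi$ for $\tilde G(\K)$. We have $\tilde\chi(\varphi_j\otimes 1)=\chi(\varphi_j)$, and $(\varphi_j\otimes 1)(gt)=\varphi_j(g)$ for $g\in G(\K)$, $t\in T_{rest}$. So it is enough to find an element of $\tilde G(\K)$ which agrees with $\tilde\chi$ on finitely many given functions $\varphi_{vw}$.\\
Write $\tilde\chi$ as in Theorem \ref{Mokler}. By Proposition \ref{section} there are $u_0,u_0'\in U^+(\K)$ with $u_0v=uv$ and $u_0'w=u'w$ for the finitely many vectors involved. With $a:=g_1^*u_0$ and $b:=g_2u_0'$ we get
\[
 \tilde\chi(\varphi_{vw})\;=\;\kB{av}{e(\Th)\,bw}\;.
\]
Apply Proposition \ref{idem} to the set of all weights occurring in the vectors $av$ and $bw$. Then $\tilde\chi(\varphi_{vw})=\varphi_{vw}(a^*g_0b)$.
\Ende

\noindent
A compactness argument makes this approximation uniform.

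\begin{Theorem}\label{Chev}
Let $\varphi=(\varphi_1,\ldots,\varphi_r)\in\F[G]^r$. There exists a word map $\omega:\F^l\to G$, such that the morphisms of schemes
\[
 \varphi:\Spec\F[G]\to\Aff^r\qquad\mbox{and}\qquad\varphi\circ\omega:\Aff^l\to\Aff^r
\]
have the same image. In particular $\varphi(G)=\varphi(\omega(\F^l))$ is a constructible subset of $\F^r$.
\end{Theorem}
\Proof
For a word map $\omega$ let $C_\omega\subseteq\Aff^r$ be the image of $\varphi\circ\omega$. It is contained in the image of $\varphi$, and it is constructible by Chevalley's theorem for schemes of finite type. Theorem \ref{approx}, applied to the residue fields, shows that the sets $\varphi^{-1}(C_\omega)$ cover $\Spec\F[G]$.\\
These sets are open in the constructible topology, in which the spectrum of any ring is compact, \cite{H}. Hence finitely many of them cover. The product of the corresponding word maps has the required property. The last statement follows because a nonempty fibre of $\varphi\circ\omega$ over a point of $\F^r$ contains a point of $\F^l$.
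\Ende

\begin{Cor}[Nullstellensatz]\label{NSS}
Let $\ia$ be a finitely generated ideal of $\F[G]$. A function $\psi\in\F[G]$ vanishes at all zeros of $\ia$ in $G$ if and only if $\psi\in\sqrt{\ia}$. In particular, if $\ia$ is proper, then it has a zero in $G$.
\end{Cor}
\Proof
Let $\ia=(\varphi_1,\ldots,\varphi_r)$ and $\psi\notin\sqrt{\ia}$. Some prime ideal contains $\ia$ but not $\psi$. Choose $\omega$ as in Theorem \ref{Chev} for $(\varphi_1,\ldots,\varphi_r,\psi)$. The locally closed subset of $\Aff^l$ defined by $\varphi_1\circ\omega=\cdots=\varphi_r\circ\omega=0$, $\psi\circ\omega\neq 0$ is nonempty, so it contains a point of $\F^l$. The other implication is clear.
\Ende

\section{The closure of a finitely generated ideal}\label{Closure}
We next determine which functions belong to a finitely generated ideal along all word maps. The result bounds the closure of the ideal, and it relates closedness to coherence. We write $(\ia:\psi):=\{\gamma\in\F[G]\mid\gamma\psi\in\ia\}$, and $\theta_g(x):=\theta(g^{-1}x)$ for $g,x\in G$.

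\begin{Theorem}\label{sat}
Let $\ia=(\varphi_1,\ldots,\varphi_r)$ be an ideal of $\F[G]$, and let $\psi\in\F[G]$. The following are equivalent:\\
1) For every word map $\omega$, the polynomial $\psi\circ\omega$ lies in the ideal generated by the polynomials $\varphi_j\circ\omega$.\\
2) For every $g\in G$ the ideal $(\ia:\psi)$ contains a power of $\theta_g$.\\
3) The ideal $(\ia:\psi)$ has no zero in $G$.\\
These conditions hold for every $\psi\in\overline{\ia}$.
\end{Theorem}
\Proof
Assume 1). A left translate of a word map arises from a longer word map by fixing some of the variables. So 1) is preserved if all functions are translated, and it suffices to prove 2) for $g=1$.\\
Choose $m$ so large that $\psi$ and all $\varphi_j$ lie in the subalgebra $C:=\F[U_m^-\times T\times U_m^+]$ of (\ref{cell}). The sections of Proposition \ref{section} and the parametrization of $T$ give a map
\[
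 \iota:\;U_m^-\times T\times U_m^+\;\to\;U^-TU^+\;,
\]
which is a morphism into some $\F^l$ followed by a word map. The pullback by $\iota$ is the identity on $C$. Therefore 1) gives $\psi\in\sum_j\varphi_jC\subseteq\ia\,\F[G]_\theta$, and 2) follows.\\
2) implies 3), because $\theta_g(g)=1$. If 3) holds, then the polynomials $\gamma\circ\omega$, $\gamma\in(\ia:\psi)$, generate the unit ideal by Hilbert's Nullstellensatz. This gives 1). Finally, an element of $\overline{\ia}$ satisfies 1) because of (Y1).
\Ende

\begin{Cor}\label{closure}
Let $\ia$ be a finitely generated ideal of $\F[G]$.\\
1) The radical $\sqrt{\ia}$ is closed. In particular $\overline{\ia}\subseteq\sqrt{\ia}$.\\
2) If $\psi\in\overline{\ia}\setminus\ia$, then $(\ia:\psi)$ is not finitely generated.\\
3) If $\ia$ is principal, then it is closed.
\end{Cor}
\Proof
By Corollary \ref{NSS} the radical is the vanishing ideal of a subset of $G=\bigcup_mY_m$, and such an ideal is closed. In 2) the ideal $(\ia:\psi)$ is proper, and by Theorem \ref{sat} it has no zero. By Corollary \ref{NSS} it cannot be finitely generated. If $\ia$ is principal, then so is every $(\ia:\psi)$, because $\F[G]$ is factorial. Hence 3) follows from 2).
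\Ende

\section{A finitely generated ideal which is not closed}\label{Example}
In this section $A$ is indecomposable and not of finite type, and $\kappa$ is chosen as in (\ref{kappa}).\medskip

\noindent
We first place the duals of all modules $L(\La)$ in a single algebra. Let $\Sh$ be the full linear dual of $U(\n^-)$, with the commutative product dual to the comultiplication. Let $S$ be the subalgebra of those forms which vanish on almost all weight spaces. We get derivations $\partial_i$ of $\Sh$ by
\[
 (\partial_i\xi)(y):=\xi(yf_i)\;,\qquad y\in U(\n^-)\;.
\]
An element killed by all $\partial_i$ vanishes on the augmentation ideal, and so it is a scalar.\\
Let $x_i\in S$ be the form with $x_i(f_i)=1$ which vanishes on the other weight spaces. Then $\partial_jx_i=\delta_{ij}$. If $\xi\neq 0$ is killed by a power of $\partial_i$, let $\deg_i\xi$ be the largest $l$ with $\partial_i^l\xi\neq 0$. Set $\deg_i0:=-\infty$. The Leibniz rule gives
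\begin{equation}\label{deg}
 \deg_i(\xi\eta)\leq\deg_i\xi+\deg_i\eta\;,\qquad\deg_i(x_i^m\xi)=m+\deg_i\xi\;.
\end{equation}
For $\La\in P^+$ set
\[
 \Sh_\La:=\{\,\xi\in\Sh\mid\partial_i^{\La(h_i)+1}\xi=0\mbox{ for all }i\in I\,\}\;,\qquad S_\La:=S\cap\Sh_\La\;.
\]
By (\ref{pres}) the space $\Sh_\La$ is the full dual of $L(\La)$, and $S_\La=L^*(\La)$. For $\xi\in\Sh_\La$ define a function on $G$ by $[\xi]_\La(g):=\xi(gv_\La)$.

\begin{Prop}\label{bracket}
Let $\La,M\in P^+$, $\xi\in\Sh_\La$, and $\eta\in\Sh_M$.\\
1) We have $[\xi]_\La[\eta]_M=[\xi\eta]_{\La+M}$.\\
2) The function $[\xi]_\La$ agrees on every $Y_m$ with a strongly regular function. In particular it is weakly regular.\\
3) The map $[\;]_\La$ is a bijection from $S_\La$ onto the space of all $\gamma\in\F[G]$ with $e_i\gamma=0$ and $h_i\gamma=\La(h_i)\gamma$ for all $i\in I$.
\end{Prop}
\Proof
The embedding $L(\La+M)\to L(\La)\otimes L(M)$ with $v_{\La+M}\mapsto v_\La\otimes v_M$ is $G$-equivariant, and pulls $\xi\otimes\eta$ back to $\xi\eta$. This gives 1). By (Y2) the set $Y_mv_\La$ lies in a sum of finitely many weight spaces. Replacing $\xi$ by zero on the other weight spaces gives 2). Part 3) follows from (\ref{PW}).
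\Ende

\noindent
The module of the next proposition has no counterpart in the finite type, where Lie's theorem would give an invariant vector.

\begin{Prop}\label{module}
There exists a finite dimensional representation $(V,\rho)$ of $\n^-$ with the following properties:\\
1) The operators $\rho_i:=\rho(f_i)$ are nilpotent.\\
2) Their images lie in a common hyperplane $V'$ of $V$.\\
3) No nonzero vector is killed by all $\rho_i$.
\end{Prop}
\Proof
a) There exist $J\subseteq I$ and a generalized Cartan matrix $A'=(a'_{ij})_{i,j\in J}$ of affine type with $|a'_{ij}|\leq|a_{ij}|$. We recall the well known argument, with the names of \cite{K}, Chapter 4.\\
If some $a_{ij}a_{ji}\geq 4$ with $i\neq j$, take $A_1^{(1)}$ or $A_2^{(2)}$. If the diagram contains a cycle, take $A_l^{(1)}$. Otherwise the diagram is a tree with at most triple edges, and one of the following cases occurs:
\begin{itemize}
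\item There is a triple edge. As the diagram is not $G_2$, we get $G_2^{(1)}$ or $D_4^{(3)}$.
\item There are two double edges. The path through them gives $C_l^{(1)}$, $D_{l+1}^{(2)}$, or $A_{2l}^{(2)}$.
\item There are one double edge and a branch point. We get $B_l^{(1)}$ or $A_{2l-1}^{(2)}$.
\item The diagram is a path with one double edge. As it is not $B_l$, $C_l$, or $F_4$, we get $F_4^{(1)}$ or $E_6^{(2)}$.
\item All edges are simple. As the diagram is not of type $A$, $D$, or $E$, we get $D_l^{(1)}$ or $E_l^{(1)}$.
\end{itemize}
b) Use the realization of the algebra of $A'$ by a possibly twisted loop algebra, \cite{K}, Theorem 7.4, Proposition 8.3, and Theorem 8.3. It provides a finite dimensional simple Lie algebra $\s$, generated by nilpotent elements $E_j$, $j\in J$, such that the Chevalley generators $e_j$ are the $E_j$ multiplied by powers of the loop variable. So the $E_j$ satisfy the Serre relations of $A'$. Set $E_i:=0$ for $i\notin J$. Then the $E_i$, $i\in I$, satisfy the Serre relations of $A$.\medskip

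\noindent
c) The Lie algebra $\s\otimes\F[\epsilon]/(\epsilon^2)$ acts on $V:=\s\oplus\F$ by
\[
 (y+\epsilon y')(v,z):=([y,v]+zy',\,0)\;.
\]
The Serre relations are homogeneous, so they also hold for the elements $(1+\epsilon)E_i$. We obtain a representation of $\n^-$ with $\rho_i(v,z)=([E_i,v]+zE_i,0)$. It has the properties 1) and 2), with $V':=\s$.\\
Let $(v,z)$ be killed by all $\rho_i$, i.e., $[v,E_i]=zE_i$ for all $i$. A bracket of $l\geq 1$ generators $E_i$ is multiplied by $lz$ under $\mathrm{ad}\,v$, and such brackets span $\s$. Hence the trace of $\mathrm{ad}\,v$ is a positive integer multiple of $z$. This trace vanishes because $\s=[\s,\s]$. So $z=0$. Then $v$ is central, and $v=0$.
\Ende

\noindent{\bf The matrix $H$:}
Set $d:=\dim V$ and $k:=d-1$. Identify $V$ with $\F^d$, such that $V'$ is spanned by the first $k$ unit vectors. For a $d\times d$ matrix $Z$ denote its upper left $k\times k$ block by $Z'$.\\
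Let $y\mapsto\check y$ be the antipode of $U(\n^-)$. Define a $d\times d$ matrix $Q$ with entries in $\Sh$ by $Q(y):=\rho(\check y)$. Its last row is $(0,\ldots,0,1)$, and
\begin{equation}\label{ode}
 \partial_iQ\;=\;-\rho_i\,Q\;.
\end{equation}
Hence $\partial_i\det Q=-\mathrm{tr}(\rho_i)\det Q=0$ for all $i$, and $\det Q$ is a scalar. Evaluating at $1\in U(\n^-)$ gives
\begin{equation}\label{det}
 \det Q\;=\;\det Q'\;=\;1\;.
\end{equation}
The matrix $Z_i:=\exp(x_i\rho_i)Q$ satisfies $\partial_iZ_i=0$ and $\det Z_i'=1$.\\
Fix $\La\in P^+$ with $m_i:=\La(h_i)\geq k$ for all $i$. Set $r:=(n+1)d$, and define $r\times d$ matrices by
\[
 \Pi:=\begin{pmatrix}1\\ x_1^{m_1}\exp(x_1\rho_1)\\ \vdots\\ x_n^{m_n}\exp(x_n\rho_n)\end{pmatrix}\;,\qquad
 H:=\Pi\,Q=\begin{pmatrix}Q\\ x_1^{m_1}Z_1\\ \vdots\\ x_n^{m_n}Z_n\end{pmatrix}\;.
\]
We number the blocks by $0,1,\ldots,n$. The entries of $\Pi$ lie in $S$. The entries of $H$ lie in $\Sh_\La$. Indeed, block $i\geq 1$ is killed by $\partial_i^{m_i+1}$, and by (\ref{ode}) every other block is killed by $\partial_i^{\,d}$.\\
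Let $\eta_1,\ldots,\eta_d\in\Sh^{\,r}$ be the columns of $H$. In the exterior algebra of the $\Sh$-module $\Sh^{\,r}$ set
\[
 p:=\eta_1\wedge\cdots\wedge\eta_k\;,\qquad q:=p\wedge\eta_d\;.
\]
The first $k$ columns of $H$ are obtained from those of $\Pi$ by multiplying with $Q'$. By (\ref{det}) we may therefore compute $p$ and $q$ with the columns of $\Pi$. This shows:
\begin{equation}\label{minors}
 \mbox{The coordinates of $p$ lie in $S_{k\La}$, and the coordinates of $q$ lie in $S_{d\La}$.}
\end{equation}

\begin{Prop}\label{syz}
1) If $v\in V$ and $Hv\in S^r$, then $v=0$.\\
2) Let $M\in P^+$ with $M(\kappa)\leq\La(\kappa)$. If $\xi\in(\Sh_M)^r$ and $p\wedge\xi=0$, then $\xi=Hv$ for some $v\in V'$.
\end{Prop}
\Proof
1) Block $0$ gives $Qv\in S^d$. This means that all sufficiently long monomials in the $\rho_i$ kill $v$. If $v\neq 0$, apply a longest monomial which does not kill $v$. The resulting vector contradicts Proposition \ref{module}, 3).\medskip

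\noindent
2) We may assume $\xi\neq 0$. Let $\xi^{(i)}$ consist of the first $k$ entries of block $i$ of $\xi$. Set $\zeta:=(Q')^{-1}\xi^{(0)}\in\Sh^{\,k}$. By (\ref{det}) the entries $\zeta_a$ are polynomials in the entries of $Q$ and $\xi$, so they are killed by a power of every $\partial_i$.\\
The vector $\xi-\sum_{a\leq k}\zeta_a\eta_a$ has its first $k$ entries zero, and its product with $p$ is zero. The coordinate of $p$ with index $(1,\ldots,k)$ is $1$. Looking at the coordinates with index $(1,\ldots,k,b)$, $b>k$, of this product, we find
\[
 \xi\;=\;\zeta_1\eta_1+\cdots+\zeta_k\eta_k\;.
\]
In particular $\zeta\neq 0$. For $i\in I$, block $i$ of this equation gives $x_i^{m_i}\zeta=(Z_i')^{-1}\xi^{(i)}$. The entries of $(Z_i')^{-1}$ are killed by $\partial_i$. By (\ref{deg}) we get
\begin{equation}\label{ineq}
 m_i+\deg_i\zeta_a\;\leq\;M(h_i)\qquad\mbox{for all }i\in I,\;a=1,\ldots,k\;.
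\end{equation}
Since $\zeta\neq 0$, it follows that $M(h_i)\geq\La(h_i)$ for all $i$. The coefficients of $\kappa$ are positive, so $M(\kappa)\leq\La(\kappa)$ forces equality for all $i$. Now (\ref{ineq}) shows that every $\zeta_a$ is killed by all $\partial_i$, and is therefore a scalar.
\Ende

\noindent{\bf The ideal:}
It remains to combine the coordinates of the equation $q=p\wedge\eta_d$ into a single equation. Set $s:=\binom{r}{d}$, and number the coordinates of $y\in\bigwedge^d\Sh^{\,r}$ as $y_0,\ldots,y_{s-1}$. Fix an integer $D>km_1+\La(\kappa)$, and define an $\Sh$-linear form by
\[
 \ell(y):=\sum_{a=0}^{s-1}x_1^{aD}\,y_a\;.
\]
If $\deg_1y_a<D$ for all $a$, then by (\ref{deg}) the nonzero summands have different degrees. Note that $M(h_1)\leq M(\kappa)$ for all $M\in P^+$. Hence for $M\in P^+$ with $M(\kappa)\leq\La(\kappa)$ we have:
\begin{equation}\label{inj}
 \mbox{If the coordinates of $y$ lie in $\Sh_{k\La+M}$ and $\ell(y)=0$, then $y=0$.}
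\end{equation}
Set $\La':=sD\La$. The coefficients of $\ell$ lie in $S_{\La'}$. Let $\varepsilon_1,\ldots,\varepsilon_r$ be the unit vectors of $\Sh^{\,r}$. By (\ref{minors}) we get strongly regular functions
\[
 \varphi_b:=[\,\ell(p\wedge\varepsilon_b)\,]_{k\La+\La'}\quad(b=1,\ldots,r)\;,\qquad\psi:=[\,\ell(q)\,]_{d\La+\La'}\;.
\]

\begin{Theorem}\label{main}
Let $\ia$ be the ideal of $\F[G]$ generated by $\varphi_1,\ldots,\varphi_r$. Then $\psi\in\overline{\ia}$ and $\psi\in\ia\,\F[G]_w$, but $\psi\notin\ia$.
\end{Theorem}
\Proof
a) Apply $\ell$ to $q=p\wedge\eta_d$. By Proposition \ref{bracket}, 1) we get
\begin{equation}\label{rel}
 \psi\;=\;\sum_{b=1}^r\varphi_b\,[H_{bd}]_\La\;.
\end{equation}
The first two statements follow from Proposition \ref{bracket}, 2).\medskip

\noindent
b) Suppose that $\psi=\sum_b\varphi_b\gamma_b$ with $\gamma=(\gamma_1,\ldots,\gamma_r)\in\F[G]^r$. The functions $\varphi_b$ and $\psi$ are killed by all $e_i$, and they are eigenvectors of the $h_i$. Passing to a weight component, we may assume $h_i\gamma=\La(h_i)\gamma$ for all $i$. One coordinate of $q$ equals $1$, so $\psi\neq 0$ by (\ref{inj}). Hence $\gamma\neq 0$.\\
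By (\ref{PW}) all sufficiently long monomials in the $e_i$ kill $\gamma$. Let $y$ be a longest monomial with $y\gamma\neq 0$, and let $\beta$ be its weight. Then $y\gamma$ is killed by all $e_i$, so its weight is dominant. By Proposition \ref{bracket}, 3) we have
\[
 y\gamma=[\xi]_M\quad\mbox{with}\quad 0\neq\xi\in(S_M)^r\;,
\]
where $M\in P^+$ is given by $M(h_i)=(\La+\beta)(h_i)$. Since $\beta$ is a sum of simple roots, (\ref{kappa}) gives $M(\kappa)\leq\La(\kappa)$.\medskip

\noindent
c) Let $y\neq 1$. The $e_i$ act by derivations, so $\sum_b\varphi_b\,(y\gamma_b)=y\psi=0$. By Proposition \ref{bracket} this means $\ell(p\wedge\xi)=0$, and (\ref{inj}) gives $p\wedge\xi=0$. By Proposition \ref{syz}, 2) we have $\xi=Hv$ with $v\in V'$. Since $\xi\in S^r$, Proposition \ref{syz}, 1) gives $\xi=0$. This is a contradiction.\medskip

\noindent
d) Let $y=1$. Then $M=\La$ and $\ell(p\wedge\xi)=\ell(q)$. By (\ref{inj}) we get $p\wedge(\xi-\eta_d)=0$. By Proposition \ref{syz}, 2) there exists $v\in V'$ with $\xi=H(v+v_d)$, where $v_d$ is the last unit vector of $V$. But $v+v_d\neq 0$ and $\xi\in S^r$. This contradicts Proposition \ref{syz}, 1).
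\Ende

\noindent{\bf Remarks:}\\
1) If $n=2$ and $a_{12},a_{21}\leq -2$, we can take $\s=sl(2,\F)$, with its two standard nilpotent generators as $E_1$, $E_2$. Then $d=4$, and $\ia$ is generated by twelve functions.\\
2) By Theorem \ref{sat} the proper ideal $(\ia:\psi)$ has no zero in $G$. So Corollary \ref{NSS} does not even extend to the quotient of a finitely generated ideal by one element.

\section{The characterization of the finite type}
Now $A$ is again an arbitrary symmetrizable generalized Cartan matrix. Recall that a commutative ring is {\it coherent} if its finitely generated ideals are finitely presented. In such a ring $(\ia:\psi)$ is finitely generated whenever $\ia$ is.

\begin{Theorem}\label{char}
The following are equivalent:\\
1) All indecomposable components of $A$ are of finite type.\\
2) Every finitely generated ideal of $\F[G]$ is closed.\\
3) The sum of any two closed ideals of $\F[G]$ is closed.\\
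4) $\F[G]$ is coherent.\\
5) $\F[G]_w$ is flat over $\F[G]$.
\end{Theorem}
\Proof
a) Assume 1). Then $G$ is a semisimple algebraic group, and $\F[G]$ is noetherian. By the Bruhat decomposition some word map is surjective, so the topology is discrete by (Y1). A weakly regular function is regular on every translate of the big cell, as the map $\iota$ in the proof of Theorem \ref{sat} shows. Hence $\F[G]_w=\F[G]$. This proves 2) to 5).\medskip

\noindent
b) Assume that 1) fails. Write $G=G_1\times G_2$, where $G_1$ belongs to an indecomposable component which is not of finite type. Pull back the functions of Theorem \ref{main} from $G_1$ to $G$, and let $\ia$ be the ideal of $\F[G]$ generated by the $\varphi_b$. Equation (\ref{rel}) remains valid, and with (Y1), (Y2) it gives $\psi\in\overline{\ia}$ and $\psi\in\ia\,\F[G]_w$. Restriction to $G_1$ shows $\psi\notin\ia$. So 2) fails. By Corollary \ref{closure}, 2) also 4) fails.\\
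Let $b$ be minimal such that $(\varphi_1,\ldots,\varphi_b)$ is not closed. By Corollary \ref{closure}, 3) we have $b>1$, and this ideal is the sum of the closed ideals $(\varphi_1,\ldots,\varphi_{b-1})$ and $(\varphi_b)$. So 3) fails.\\
If 5) holds, then $(\ia:\psi)\,\F[G]_w=(\ia\,\F[G]_w:\psi)=\F[G]_w$, the second quotient being formed in $\F[G]_w$. Then finitely many elements of $(\ia:\psi)$ have no common zero in $G$. By Corollary \ref{NSS} they generate $\F[G]$, and $\psi\in\ia$. So 5) fails as well.
\Ende

\noindent
Finally we treat the cones over the full flag variety. Let $\La_0\in P^+$ with $\La_0(h_i)>0$ for all $i$, and set $\Co:=Gv_{\La_0}\cup\{0\}$. The algebra $\F[\Co]$ of strongly regular functions on $\Co$ is generated by the restrictions of $L^*(\La_0)$. Its topology is given by the vanishing ideals of the sets $\Co\cap E$, where $E$ runs through the finite dimensional subspaces of $L(\La_0)$.

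\begin{Cor}
Let $A$ be indecomposable and not of finite type. Then $\F[\Co]$ contains two closed, finitely generated, homogeneous ideals whose sum is not closed.
\end{Cor}
\Proof
Pulling back along $g\mapsto gv_{\La_0}$ identifies $\F[\Co]$ with the subalgebra $\bigoplus_{j\geq 0}[S_{j\La_0}]_{j\La_0}$ of $\F[G]$. Carry out the construction of Section \ref{Example} with $\La:=k\La_0$. Then the $\varphi_b$ and $\psi$ are homogeneous elements of $\F[\Co]$ of positive degree.\\
If $gv_{\La_0}\in E$, then $gv_\La=(gv_{\La_0})^{\otimes k}$ lies in the finite dimensional space $E^{\otimes k}$. So on $\Co\cap E$ we can replace the forms $H_{bd}$ in (\ref{rel}) by elements of $S_\La$. Hence $\psi$ lies in the closure of $\sum_b\varphi_b\,\F[\Co]$. By Theorem \ref{main} it does not lie in this ideal.\\
As in the last proof, it remains to show that $\varphi_b\,\F[\Co]$ is closed. We may assume $\varphi_b\neq 0$. The inclusion of $\F[\Co]$ in $\F[G]$ is continuous by (Y2). By Corollary \ref{closure}, 3) an element of the closure is therefore of the form $\varphi_b\gamma$ with $\gamma\in\F[G]$. Since $\F[G]$ is a domain, $\gamma$ is killed by all $e_i$, and the weights of its components are integer multiples of $\La_0$. These weights are dominant. By Proposition \ref{bracket}, 3) we get $\gamma\in\F[\Co]$.
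\Ende

\noindent
We make no statement about the cones belonging to singular weights $\La_0$.

\begin{thebibliography}{KP2}
\bibitem[H]{H} M. Hochster, Prime ideal structure in commutative rings, Trans. Amer. Math. Soc. 142 (1969), 43--60.
\bibitem[K]{K} V. G. Kac, Infinite dimensional Lie algebras, third edition, Cambridge University Press, 1990.
\bibitem[KP1]{KP1} D. H. Peterson, V. G. Kac, Infinite flag varieties and conjugacy theorems, Proc. Natl. Acad. Sci. USA 80 (1983), 1778--1782.
\bibitem[KP2]{KP2} V. G. Kac, D. H. Peterson, Regular functions on certain infinite-dimensional groups, in: Arithmetic and Geometry II, Progress in Mathematics 36, Birkh\"auser, 1983, 141--166.
\bibitem[Kas]{Kas} M. Kashiwara, The flag manifold of Kac-Moody Lie algebra, in: Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins University Press, 1989, 161--190.
\bibitem[Ma]{Ma} T. Marquis, Around the Lie correspondence for complete Kac-Moody groups and Gabber-Kac simplicity, arXiv:1509.01976.
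\bibitem[M1]{M1} C. Mokler, An analogue of a reductive algebraic monoid, whose unit group is a Kac-Moody group, arXiv:math/0204246.
\bibitem[M2]{M2} C. Mokler, The $\F$-valued points of the algebra of strongly regular functions of a Kac-Moody group, Transform. Groups 7 (2002), 343--378. (Theorem numbers refer to the arXiv version of May 2002.)
\bibitem[N]{N} B. H. Neumann, Groups covered by permutable subsets, J. London Math. Soc. 29 (1954), 236--248.
\bibitem[Te]{Te} C. Teleman, Borel-Weil-Bott theory on the moduli stack of $G$-bundles over a curve, Invent. Math. 134 (1998), 1--57.
\end{thebibliography}
\end{document}
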